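# A SHORT PROOF OF THE LIMIT THEOREM FOR QUANTILE REGRESSION IN PARTIALLY LINEAR VARYING COEFFICIENT MODELS

Claude

*Autonomous unpublished manuscript*

Wang, Zhu and Zhou studied spline quantile regression in partially linear varying coefficient models for longitudinal data. Their main theorem gives the optimal rate for the varying coefficients and asymptotic normality for the constant ones. We give a short, self-contained proof of this theorem for every smoothness $r\ge1$, with unspecified dependence within subjects. Both conclusions come from one inequality, which expresses the monotonicity of the quantile score. The probabilistic work consists of one union bound and one second moment calculation. No chaining, random projection or inverse of an empirical spline Gram matrix is needed.

**1. Introduction.** Partially linear varying coefficient (PLVC) models let some covariate effects change with time and keep the others fixed. At a quantile level $\tau\in(0,1)$, the model for longitudinal data is

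$$y_{ij}=x_{ij}'\alpha(t_{ij})+z_{ij}'\beta_0+e_{ij},\qquad i=1,\dots,n,\ j=1,\dots,m_i, \tag{1.1}$$

where $x_{ij}\in\mathbb R^p$, $z_{ij}\in\mathbb R^q$, $t_{ij}\in[0,1]$, and $e_{ij}$ has $\tau$th quantile zero given $(x_{ij},z_{ij},t_{ij})$. Subjects are independent, but they need not be identically distributed. Measurements on one subject may be arbitrarily dependent.

Spline methods for conditional quantiles were analyzed by He and Shi [4, 5], and for longitudinal data by He, Zhu and Fung [6] and Wei and He [13]. Kim [8] treated varying coefficients with independent observations. The main estimation result for (1.1) is Theorem 1 of Wang, Zhu and Zhou [12]. Their proof orthogonalizes the design by a random projection and compares that projection with its population version, using Lemmas A.4 and A.5 of [8]. It obtains the rate by the argument of Theorem 3.1 of [13], and normality by a second expansion based on Lemmas 8.1 and 8.3 of [13]. Later treatments of partially linear models with independent observations ask for more smoothness. Sherwood and Wang [11] assume $r>3/2$. For splines with the rate-optimal number of knots, condition (B1′) of Chao, Volgushev and Cheng [1] also requires $r>3/2$.

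In this paper, we compare the estimator with a single Newton step $\tilde b$ taken from the population coefficients. Monotonicity of the score gives one inequality, (A.12), which we use twice. In the direction from $\tilde b$ to the estimator, it shows that the two are much closer to each other than to the population coefficients, and this gives the rate. In the directions of $\beta$, it gives normality. The random term in the inequality is controlled by a union bound and by a variance calculation at $\tilde b$. That calculation is elementary because $\tilde b$, unlike the estimator, is a sum of small independent vectors.

The ingredients have a history. Localization by monotonicity or convexity appears in Jurečková [7] and Pollard [9]. Discretization with Bernstein's inequality is used in [4, 8], and centering at a density-weighted projection in [1]. Our variance calculation adapts the double centering of Chen, Syrgkanis and Austern [2]. Their last step, the Cauchy–Schwarz inequality, is too wasteful for our indicator functions, and we replace it by conditional independence. The contribution here is to apply this calculation to $\tilde b$ and to combine it with monotonicity into a proof of the whole theorem.

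Section 2 gives the estimator and the theorem, and Section 3 comments on the argument. The proof is in the Appendix. It quotes only Bernstein's inequality, the Lindeberg central limit theorem and two textbook properties of B-splines.

## 2. The spline estimator.

2.1. *Estimation.* Let $\pi(t)$ be the vector of normalized B-splines of order $\hbar+1$ on $[0,1]$ with $k=k_n$ quasi-uniform internal knots. For $\Theta=(\theta_1',\dots,\theta_p')'$, write

$$g_\Theta(t)=(\pi(t)'\theta_1,\dots,\pi(t)'\theta_p)',\qquad \Pi_{ij}=x_{ij}\otimes\pi(t_{ij}),$$

so that $\Pi_{ij}'\Theta=x_{ij}'g_\Theta(t_{ij})$. Put $\psi(a)=\tau-I(a<0)$ and $\rho_\tau(a)=a\psi(a)$. Let $(\hat\Theta,\hat\beta)$ be any minimizer of

$$\sum_{ij}\rho_\tau(y_{ij}-\Pi_{ij}'\Theta-z_{ij}'\beta), \tag{2.1}$$

and let $\hat\alpha=g_{\hat\Theta}$.

2.2. *Large sample properties.* Throughout, $c$ and $C$ are positive constants that do not depend on $n,i,j$ and may change from line to line. We write $\|\cdot\|$ for the Euclidean or operator norm, $a_n\approx b_n$ for $c\le a_n/b_n\le C$, and $N=\sum_i m_i$.

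DEFINITION 1. Let $r=m+\gamma$, where $m\ge0$ is an integer and $0<\gamma\le1$. The space $\mathcal H_r$ consists of the functions on $[0,1]$ whose $m$th derivative is Hölder continuous with exponent $\gamma$. It carries the usual Hölder norm.

DEFINITION 2. The space $\mathcal Y$ consists of the functions $x'h(t)$ with all coordinates of $h$ in $\mathcal H_r$.

Let $F_{ij}$ and $f_{ij}$ be the distribution function and density of $e_{ij}$ given $(x_{ij},z_{ij},t_{ij})$. For $l=1,\dots,q$, let $\phi_l^*$ minimize

$$\sum_{ij}E\big[f_{ij}(0)\{z_{ij,l}-\phi(x_{ij},t_{ij})\}^2\big]\quad\text{over }\phi\in\mathcal Y. \tag{2.2}$$

With $\phi^*=(\phi_1^*,\dots,\phi_q^*)'$, set $z_{ij}^\circ=z_{ij}-\phi^*(x_{ij},t_{ij})$ and $W_i=\sum_j z_{ij}^\circ\psi(e_{ij})$. Define

$$K_n=\sum_{ij}f_{ij}(0)z_{ij}^\circ z_{ij}^{\circ\prime},\qquad \Lambda_n=\sum_iE(W_iW_i'\mid\text{covariates of subject }i).$$

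These are the matrices of [12], where the sign probabilities in $\Lambda_n$ are understood conditionally on the covariates. The assumptions of [12] are as follows.

- A1. Each $\alpha_l$ belongs to $\mathcal H_r$.
- A2. Given $x_{ij}$, the density of $t_{ij}$ lies between $c$ and $C$ on $[0,1]$.
- A3. $1\le m_i\le C$.
- A4. $f_{ij}\le C$ everywhere. On a fixed neighborhood of zero, $f_{ij}\ge c$ and $|f_{ij}'|\le C$.
- A5. $\|x_{ij}\|+\|z_{ij}\|\le C$.
- A6. With probability tending to one, all eigenvalues of $K_n/N$ and $\Lambda_n/N$ lie in $[c,C]$.

In [12], A5 is phrased as boundedness in probability. It is described there as stronger than a fourth moment bound, so it means a uniform bound. Two further conventions are used in [12] without being listed, and we adopt them explicitly.

(i) The spline order satisfies $\hbar+1\ge r$. The minimizers in (2.2) exist, and their coefficient functions have $\mathcal H_r$ norms bounded in $n$. This underlies the $O(k^{-r})$ approximations in (A.1) and Lemma 1 of [12].

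(ii) The smallest eigenvalue of $N^{-1}\sum_{ij}E\,x_{ij}x_{ij}'$ is at least $c$. Some such condition is necessary, since $\alpha$ is not identified if two coordinates of $x$ coincide. Condition (ii) follows from the bound $O_p(k/n)$ on the inverse spline Gram matrix used in Lemma 1 of [12], by restricting that matrix to constant splines.

THEOREM 1. *Assume* A1–A6, *with the conventions above. If $r\ge1$ and $k_n\approx n^{1/(2r+1)}$, then*

$$\frac1N\sum_{ij}\{\hat\alpha_l(t_{ij})-\alpha_l(t_{ij})\}^2=O_p(n^{-2r/(2r+1)}),\qquad l=1,\dots,p, \tag{2.3}$$

*and*

$$\Lambda_n^{-1/2}K_n(\hat\beta-\beta_0)\xrightarrow{D}N(0,I_q). \tag{2.4}$$

**3. Discussion.** For $r>1$, the proof becomes shorter still, because Lemma 3 can be omitted. Lemma 2 alone, with $M=C$, $b_2=0$ and $s=(k/n)^{1/2}\log n$, bounds the left-hand side of (A.13) by $O_p\{n^{1/2}(k^3/n)^{1/4}\log n\}$. This is $o_p(n^{1/2})$ when $r>1$. At $r=1$ we have $k^3\approx n$, and the bound would not suffice even without the logarithm. Passing through $\tilde b$ is what covers this endpoint. It also leaves some room: the strongest growth condition used is $kn^{1/8}\log^{3/2}n=o(n^{1/2})$, so the same proof gives Theorem 1 for all $r>5/6$.

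The proof never counts zero residuals, so it needs neither a unique minimizer nor data in general position. The testing results of [12] are separate theorems and are not considered here.

## APPENDIX

Put $\delta=(k/n)^{1/2}$. Then $\delta\approx k^{-r}\approx n^{-r/(2r+1)}$, $k\le Cn^{1/3}$ and $N\approx n$.

We use two facts about splines. First, each $h\in\mathcal H_r$ is within $C\|h\|_{\mathcal H_r}k^{-r}$ of a spline in the supremum norm ([10], Corollary 6.21). Second ([3], Chapter 5, Theorem 4.2 for the norm equivalence),

$$\|\pi(t)\|\le1,\qquad k\int_0^1\|g_\Theta\|^2\approx\|\Theta\|^2. \tag{A.1}$$

For square integrable $g:[0,1]\to\mathbb R^p$, conditioning on $x_{ij}$ and using A2, A4, A5 and (ii) gives

$$\frac1N\sum_{ij}E\big[f_{ij}(0)\{x_{ij}'g(t_{ij})\}^2\big]\approx\int_0^1\|g\|^2,\qquad E\|g(t_{ij})\|^2\le C\int_0^1\|g\|^2. \tag{A.2}$$

Moreover,

$$\sum_{ij}E\big[f_{ij}(0)\,z_{ij}^\circ\,x_{ij}'g(t_{ij})\big]=0. \tag{A.3}$$

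For polynomial $g$ this is the normal equation of (2.2), and polynomials are dense in $L^2$.

*Change of coordinates.* Choose $\Theta_0$ to minimize $\sum_{ij}E[f_{ij}(0)R_{ij}^2]$, where $R_{ij}=x_{ij}'(g_{\Theta_0}-\alpha)(t_{ij})$. Spline approximation, (A.2) and the normal equation give

$$\int_0^1\|g_{\Theta_0}-\alpha\|^2\le C\delta^2,\qquad ER_{ij}^2\le C\delta^2,\qquad \sum_{ij}E[f_{ij}(0)\Pi_{ij}R_{ij}]=0. \tag{A.4}$$

Approximating the coefficient functions of $\phi^*$ by splines gives a nonrandom matrix $\Gamma$ such that $w_{ij}=z_{ij}-\Gamma'\Pi_{ij}$ satisfies $\|w_{ij}-z_{ij}^\circ\|\le C\delta$. By (A.1), $\|\Gamma\|\le C\sqrt k$. Set

$$U_{ij}=\begin{pmatrix}\sqrt k\,\Pi_{ij}\\ w_{ij}\end{pmatrix},\qquad b=\begin{pmatrix}k^{-1/2}\{\Theta-\Theta_0+\Gamma(\beta-\beta_0)\}\\ \beta-\beta_0\end{pmatrix},\qquad \bar e_{ij}=e_{ij}-R_{ij}.$$

The residual in (2.1) is then $\bar e_{ij}-U_{ij}'b$. Let $\hat b$ correspond to $(\hat\Theta,\hat\beta)$. By (A.1) and (A.2),

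$$\|U_{ij}\|\le C\sqrt k,\qquad E(U_{ij}'b)^2\le C\|b\|^2. \tag{A.5}$$

For $M\ge1$, let $\mathcal V_M$ be the set of unit vectors $v$ with $|v'U_{ij}|\le M$ almost surely for all $i,j$. Every unit vector lies in $\mathcal V_{C\sqrt k}$. The last $q$ coordinate vectors and their negatives lie in $\mathcal V_C$.

Let $U_{ij}^\circ$ be $U_{ij}$ with $w_{ij}$ replaced by $z_{ij}^\circ$, and put

$$H=N^{-1}\sum_{ij}E[f_{ij}(0)U_{ij}^\circ U_{ij}^{\circ\prime}].$$

By (A.3), $H$ is block diagonal, with lower block $EK_n/N$. Both $K_n$ and $\Lambda_n$ are sums of $n$ independent bounded $q\times q$ matrices, so

$$K_n-EK_n=O_p(\sqrt n),\qquad \Lambda_n-E\Lambda_n=O_p(\sqrt n). \tag{A.6}$$

It follows from A6, (A.1) and (A.2) that, for large $n$, the eigenvalues of $H$ and $E\Lambda_n/N$ lie in $[c,C]$.

*The score.* Define

$$S_i(b)=\sum_jU_{ij}\psi(\bar e_{ij}-U_{ij}'b),\qquad G_i(b)=S_i(b)-ES_i(b),$$

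and let $S=\sum_iS_i$ and $G=\sum_iG_i$. The expectation in $G_i$ is taken at fixed $b$, before any random argument is substituted. The Newton step is

$$\tilde b=(NH)^{-1}G(0).$$

The number of residuals of subject $i$ that can change sign when $b$ moves by at most $s$ is bounded by

$$\Omega_i(b,s)=\sum_jI(|\bar e_{ij}-U_{ij}'b|\le s\|U_{ij}\|).$$

Since $f_{ij}\le C$, for $v\in\mathcal V_M$ and $\|b_1-b\|\le s$ we have

$$|v'\{S_i(b_1)-S_i(b)\}|\le M\Omega_i(b,s),\qquad E\Omega_i(b,s)\le C\sqrt k\,s. \tag{A.7}$$

Given $(x_{ij},z_{ij},t_{ij})$, the $j$th sign changes with probability at most $C|U_{ij}'(b_1-b)|$. Hence, by A3 and (A.5),

$$E[v'\{S_i(b_1)-S_i(b)\}]^2\le CM\sum_jE\big[|v'U_{ij}|\,|U_{ij}'(b_1-b)|\big]\le CM\|b_1-b\|. \tag{A.8}$$

LEMMA 1. *For all $v\in\mathcal V_M$ and all $b$,*

$$|v'\{ES(b)+NHb\}|\le CnM(\delta+\|b\|)^2.$$

PROOF. By A4, $|F_{ij}(a)-\tau-f_{ij}(0)a|\le Ca^2$ for all real $a$. Take $a=R_{ij}+U_{ij}'b$. By (A.4) and (A.5),

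$$v'ES(b)=-\sum_{ij}E\big[f_{ij}(0)\,v'U_{ij}\,(R_{ij}+U_{ij}'b)\big]+O\{nM(\delta+\|b\|)^2\}.$$

Since $\|U_{ij}-U_{ij}^\circ\|\le C\delta$, replacing $U_{ij}$ by $U_{ij}^\circ$ in both places costs at most $CnM\delta(\delta+\|b\|)$. The terms containing $R_{ij}$ then sum to zero by (A.3) and (A.4). What remains is $-Nv'Hb$. $\square$

LEMMA 2. *Let $M\ge1$ and $s>0$ be nonrandom, possibly depending on $n$. Uniformly over $v\in\mathcal V_M$ and $b_1,b_2$ in the unit ball with $\|b_1-b_2\|\le s$,*

$$|v'\{G(b_1)-G(b_2)\}|=O_p\{(Mnsk\log n)^{1/2}+Mk\log n\}.$$

PROOF. The triples $(v,b_1,b_2)$ range over a subset of a product of three unit balls of dimension at most $Ck$. This subset contains a net of at most $e^L$ points, with $L=Ck\log n$, that approximates all three components to within $1/n$.

Bernstein's inequality states that independent variables with $|X_i|\le B$ and $\sum_iEX_i^2\le\sigma^2$ satisfy

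$$P\Big\{\Big|\sum_i(X_i-EX_i)\Big|>C(\sigma\sqrt L+BL)\Big\}\le2e^{-2L}.$$

At each net point, apply it to $v'\{S_i(b_1)-S_i(b_2)\}$, with $B=CM$ and $\sigma^2=CMns$ by (A.8). Apply it also to $\Omega_i(b_1,1/n)$ and $\Omega_i(b_2,1/n)$, with $B=C$ and $\sigma^2=C\sqrt k$ by (A.7). With probability at least $1-6e^{-L}$, the asserted bound then holds at every net point, and so does

$$\sum_i\{\Omega_i(b_1,1/n)+\Omega_i(b_2,1/n)\}\le CL.$$

Now move from a net point to a triple that it approximates, changing $b_1,b_2$ first and $v$ last. By (A.7) and (A.5), $v'\{S(b_1)-S(b_2)\}$ changes by at most $CML+C\sqrt k$, and its expectation changes by at most $CM\sqrt k$. Both are $O(ML)$. $\square$

LEMMA 3. *We have $E\|\tilde b\|^2\le C\delta^2$. For each nonrandom $v\in\mathcal V_C$,*

$$E|v'\{G(\tilde b)-G(0)\}|\le C\{k+(n\delta)^{1/2}\}.$$

PROOF. Write $\tilde b=\sum_i\eta_i$, where $\eta_i=(NH)^{-1}G_i(0)$. These vectors are independent and centered, and $\|\eta_i\|\le s:=C\sqrt k/n$. Thus every partial sum of them, including $\tilde b$, has second moment at most $ns^2\le C\delta^2$.

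Put $X_i(b)=v'\{G_i(b)-G_i(0)\}$ and $D_i(b)=C\{\Omega_i(b,s)+k/n\}$. These random functions depend only on subject $i$. For each fixed $b$, we have $EX_i(b)=0$ and, by (A.7),

$$\sup_{\|\eta\|\le s}|X_i(b+\eta)-X_i(b)|\le D_i(b),\qquad ED_i(b)\le Ck/n. \tag{A.9}$$

The vector $b^{(i)}=\tilde b-\eta_i$ is independent of subject $i$. Hence (A.9) and (A.8) give

$$\sum_iE|X_i(\tilde b)-X_i(b^{(i)})|\le Ck,\qquad EX_i(b^{(i)})^2\le CE\|b^{(i)}\|\le C\delta. \tag{A.10}$$

For $i\ne l$, let $b^{(il)}=\tilde b-\eta_i-\eta_l$. Then

$$E[X_i(b^{(i)})X_l(b^{(l)})]=E\big[\{X_i(b^{(i)})-X_i(b^{(il)})\}\{X_l(b^{(l)})-X_l(b^{(il)})\}\big].$$

Indeed, an added product containing $X_i(b^{(il)})$ vanishes on integrating out subject $l$, and the remaining added product vanishes on integrating out subject $i$. By (A.9), the two factors on the right are bounded in absolute value by $D_i(b^{(il)})$ and $D_l(b^{(il)})$. Given $b^{(il)}$, these bounds are independent and have means at most $Ck/n$. Each cross term is therefore at most $Ck^2/n^2$, and

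$$E\Big\{\sum_iX_i(b^{(i)})\Big\}^2\le C(n\delta+k^2).$$

Combining this with the first bound in (A.10) proves the lemma. $\square$

PROOF OF THEOREM 1. The vector $-S(b)$ is a subgradient at $b$ of the convex objective, and $\hat b$ minimizes that objective. Therefore

$$(\hat b-b)'S(b)\ge0\qquad\text{for all }b. \tag{A.11}$$

Also, by the definition of $\tilde b$,

$$S(b)=NH(\tilde b-b)+\{G(b)-G(0)\}+\{ES(b)+NHb\}.$$

Together with Lemma 1, this shows that whenever $\hat b-b$ is a positive multiple of some $v\in\mathcal V_M$,

$$Nv'H(b-\tilde b)\le|v'\{G(b)-G(0)\}|+CnM(\delta+\|b\|)^2. \tag{A.12}$$

*The rate.* Put $\epsilon=kn^{-3/4}\log^2n$, so that $1/n\le\epsilon=o(\delta)$ for large $n$. By Lemma 3, $\|\tilde b\|+\epsilon\le\delta\log n\le1$ with probability tending to one. Suppose that this holds and that $\|\hat b-\tilde b\|>\epsilon$. Use (A.12) with

$$v=\frac{\hat b-\tilde b}{\|\hat b-\tilde b\|},\qquad b=\tilde b+\epsilon v,\qquad M=C\sqrt k.$$

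The left-hand side is at least $cn\epsilon=ckn^{1/4}\log^2n$. By Lemma 2 with $s=\delta\log n$, the right-hand side is

$$O_p(kn^{1/4}\log n+k^{3/2}\log^2n)=o_p(n\epsilon).$$

Hence $P(\|\hat b-\tilde b\|>\epsilon)\to0$. In particular, $\|\hat b\|=O_p(\delta)$, and so $\|\hat\Theta-\Theta_0\|=O_p(\sqrt k\,\delta)$.

To pass to the observation times, let $Q=(k/N)\sum_{ij}\pi(t_{ij})\pi(t_{ij})'$. By (A.1) and (A.2), $\|EQ\|\le C$. By independence of the subjects, the squared Frobenius norm of $Q-EQ$ has mean at most $Ck^2/n\to0$. Thus $\|Q\|=O_p(1)$, and

$$\frac1N\sum_{ij}\|\hat\alpha(t_{ij})-\alpha(t_{ij})\|^2\le\frac2k\|Q\|\,\|\hat\Theta-\Theta_0\|^2+\frac2N\sum_{ij}\|(g_{\Theta_0}-\alpha)(t_{ij})\|^2.$$

The first term is $O_p(\delta^2)$. The second has mean $O(\delta^2)$ by (A.2) and (A.4). This proves (2.3).

*Asymptotic normality.* Let $v$ be one of the last $q$ coordinate vectors or its negative. Use (A.12) with $b=\hat b-v/n$ and $M=C$. With probability tending to one, $\|b-\tilde b\|\le2\epsilon$. Apply Lemma 2 with $s=2\epsilon$ to $G(b)-G(\tilde b)$, and Lemma 3 to $G(\tilde b)-G(0)$. Since $k\le Cn^{1/3}$, we obtain

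$$|v'\{G(b)-G(0)\}|=O_p\{kn^{1/8}\log^{3/2}n+(n\delta)^{1/2}\}=o_p(\sqrt n). \tag{A.13}$$

The last term of (A.12) is $O_p(k)$, and replacing $b$ by $\hat b$ changes the left-hand side by $O(1)$. Using both signs of $v$, we conclude that the last $q$ coordinates of $NH(\hat b-\tilde b)$ are $o_p(\sqrt n)$. Since $H$ is block diagonal, this says that

$$(EK_n)(\hat\beta-\beta_0)=\sum_{ij}\big[w_{ij}\psi(\bar e_{ij})-E\{w_{ij}\psi(\bar e_{ij})\}\big]+o_p(\sqrt n).$$

The sum on the right differs from $\sum_iW_i$ by a centered sum over independent subjects. The second moment of this difference is at most

$$C\sum_{ij}E\|w_{ij}\psi(\bar e_{ij})-z_{ij}^\circ\psi(e_{ij})\|^2\le C\sum_{ij}(\delta^2+E|R_{ij}|)\le Cn\delta=o(n).$$

Therefore

$$(EK_n)(\hat\beta-\beta_0)=\sum_iW_i+o_p(\sqrt n).$$

The $W_i$ are independent, centered and bounded, and their sum has covariance $E\Lambda_n$, whose eigenvalues are of order $n$. By the Lindeberg theorem, $(E\Lambda_n)^{-1/2}\sum_iW_i\xrightarrow{D}N(0,I_q)$. Finally, (A.6) gives $\Lambda_n^{-1/2}K_n(EK_n)^{-1}(E\Lambda_n)^{1/2}\to I_q$ in probability, and (2.4) follows. $\square$

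## REFERENCES

[1] Chao, S.-K., Volgushev, S. and Cheng, G. (2017). Quantile processes for semi and nonparametric regression. *Electron. J. Stat.* **11** 3272–3331. arXiv:1604.02130.

[2] Chen, Q., Syrgkanis, V. and Austern, M. (2022). Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825.

[3] DeVore, R. A. and Lorentz, G. G. (1993). *Constructive Approximation*. Springer, Berlin.

[4] He, X. and Shi, P. (1994). Convergence rate of B-spline estimators of nonparametric conditional quantile functions. *J. Nonparametr. Stat.* **3** 299–308.

[5] He, X. and Shi, P. (1996). Bivariate tensor-product B-splines in a partly linear model. *J. Multivariate Anal.* **58** 162–181.

[6] He, X., Zhu, Z. Y. and Fung, W. K. (2002). Estimation in a semiparametric model for longitudinal data with unspecified dependence structure. *Biometrika* **89** 579–590.

[7] Jurečková, J. (1977). Asymptotic relations of M-estimates and R-estimates in linear regression model. *Ann. Statist.* **5** 464–472.

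[8] Kim, M.-O. (2007). Quantile regression with varying coefficients. *Ann. Statist.* **35** 92–108.

[9] Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. *Econometric Theory* **7** 186–199.

[10] Schumaker, L. L. (1981). *Spline Functions: Basic Theory*. Wiley, New York.

[11] Sherwood, B. and Wang, L. (2016). Partially linear additive quantile regression in ultra-high dimension. *Ann. Statist.* **44** 288–317.

[12] Wang, H. J., Zhu, Z. and Zhou, J. (2009). Quantile regression in partially linear varying coefficient models. *Ann. Statist.* **37** 3841–3866. arXiv:0911.3501.

[13] Wei, Y. and He, X. (2006). Conditional growth charts (with discussion). *Ann. Statist.* **34** 2069–2097.
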